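\documentclass[eqsecnum,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fH}{f_{\rm H}}

\begin{document}

\title{Uniqueness of gravitational scalar-tensor theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the terms that can be added to a gravitational Lagrangian ${\cal K}(R,(\nabla R)^2)$, with ${\cal K}$ arbitrary, without exceeding its $2+2$ degrees of freedom in the presence of minimally coupled matter. The terms may be any analytic function of the Riemann tensor and of any finite number of its derivatives. We prove that the only possibility is Horndeski's Lagrangian with the scalar field replaced by the Ricci scalar $R$. For functions of $R$, $\nabla_\mu R$ and $\nabla_\mu\nabla_\nu R$ we obtain a complete classification that also covers tuned couplings. It shows that degenerate theories beyond Horndeski yield nothing new under this replacement. The same method singles out $f(R)$ gravity when only $2+1$ degrees of freedom are allowed.
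\end{abstract}

\maketitle

\section{Introduction}

Models of inflation and of dark energy usually rely on scalar degrees of freedom besides the two polarizations of the graviton. These scalars need not appear in the action. In $f(R)$ gravity, for instance, a scalar is carried by the metric itself \cite{DeFelice}.

When a scalar field $\phi$ is kept explicit, its admissible interactions are well understood. The most general four-dimensional theory with second-order field equations is described by \cite{Horndeski,DGSZ,KYY}
\begin{align}
 \fH(g,\phi) ={}& {\cal K}+{\cal G}\,\Box\phi+{\cal Q}R
 -2{\cal Q}_X\bigl[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\bigr] \notag\\
 &+{\cal C}\,G^{\mu\nu}\phi_{\mu\nu}
 +\frac13{\cal C}_X\bigl[(\Box\phi)^3-3\Box\phi\,\phi_{\mu\nu}\phi^{\mu\nu}
 +2\phi^\mu_\nu\phi^\nu_\rho\phi^\rho_\mu\bigr]\,, \label{Horn}
\end{align}
where $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$, and ${\cal K},{\cal G},{\cal Q},{\cal C}$ are functions of $\phi$ and $X=(\nabla\phi)^2$. Second-order equations are not necessary, however. Degenerate higher-order scalar-tensor (DHOST) theories have the same number of degrees of freedom \cite{GLPV,LN,cubic}, and degeneracy conditions are now known for quadratic multi-field theories too \cite{multi}.

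Much less is known about actions that contain only the metric. Functions of $R$ and $\Box^nR$ were rewritten as multi-scalar theories in \cite{Wands}. Naruko, Yoshida and Mukohyama \cite{NYM} showed that $f(R,(\nabla R)^2,\Box R)$ can describe a ghost-free theory with $2+2$ degrees of freedom (two tensors and two scalars) only if it is linear in $\Box R$. Outside this ansatz they gave $\fH(g,R)$ as an example, without a systematic search, and suggested that theories beyond Horndeski would provide more. Lagrangians algebraic in the Riemann tensor were examined in \cite{CNCL}, which treats the fully degenerate case and some partially degenerate families. A classification at arbitrary derivative order has recently been achieved under a different requirement, namely that the trace of the field equations be of second order \cite{Murcia}. To our knowledge the following question has remained open: ``Can the theory of \cite{NYM} be extended beyond $\fH(g,R)$ without new degrees of freedom?''

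To answer it we consider the action
\begin{equation}
 S=\int\dd^4x\sqrt{-g}\,\Bigl[f\bigl(g,{\rm Riem},\nabla{\rm Riem},\dots,\nabla^n{\rm Riem}\bigr)
 +aR-\frac b2(\nabla R)^2\Bigr]\,. \label{action}
\end{equation}
Here $n$ is arbitrary, and $f$ is any covariant scalar, possibly parity violating, which is analytic on an open domain where $(\nabla R)^2\neq0$. The constants $a$ and $b$ represent the only part of the free function ${\cal K}(R,(\nabla R)^2)$ that we shall need. We count the degrees of freedom of linear perturbations around solutions with minimally coupled matter, and prove the following.
\begin{quote}
\emph{Either $f$ has locally the same field equations as some $\fH(g,R)$, or the theory (\ref{action}) has backgrounds with at least five gravitational degrees of freedom for all $(a,b)$ outside an algebraic curve.}
\end{quote}
No assumption is made on the order of the field equations, so that degenerate theories are included. The counting is set up in Sec.~\ref{sec:count} and the proof is completed in Sec.~\ref{sec:general}. In Sec.~\ref{sec:further} we show that for functions of $R$, $\nabla_\mu R$ and $\nabla_\mu\nabla_\nu R$ there are no exceptional couplings, and we derive the analogous uniqueness of $f(R)$ gravity.

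\section{Counting degrees of freedom}
\label{sec:count}

All statements below are local, metrics are analytic, and the signature is $(-+++)$. With $h_{\mu\nu}=\delta g_{\mu\nu}$, we define the Euler--Lagrange tensor of $f$ by $\delta\int\sqrt{-g}f=\int\sqrt{-g}\,E^{\mu\nu}h_{\mu\nu}$, and denote that of (\ref{action}) by $E^{\mu\nu}_{a,b}$. The variation of the Ricci scalar, $\delta R=Dh$, and its adjoint are
\begin{equation}
 Dh=\nabla^\mu\nabla^\nu h_{\mu\nu}-\Box h^\mu{}_\mu-R^{\mu\nu}h_{\mu\nu}\,,\qquad
 (D^\dagger\Lambda)^{\mu\nu}=(\nabla^\mu\nabla^\nu-g^{\mu\nu}\Box-R^{\mu\nu})\Lambda\,.
\end{equation}

As matter we take four scalar fields minimally coupled to $g_{\mu\nu}$,
\begin{equation}
 L_{\rm m}=-\frac12\gamma_{AB}(Y)\,\nabla_\mu Y^A\nabla^\mu Y^B-V(Y)\,,\qquad \det\gamma\neq0\,.
\end{equation}
Following the four-scalar reconstruction of \cite{NN}, any given metric becomes a solution if we choose
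\begin{equation}
 Y^A=x^A\,,\qquad \gamma_{\mu\nu}=-2(E_{a,b})_{\mu\nu}+w\,g_{\mu\nu}\,,\qquad
 V=w-\frac12g^{\mu\nu}\gamma_{\mu\nu}\,, \label{recon}
\end{equation}
with any function $w$ that makes $\gamma$ invertible. Indeed the stress tensor then equals $-2E_{a,b}$, and its conservation implies the matter equations because $\pa_\mu Y^A$ is invertible. By a background we mean a solution of this type.

The condition $\delta Y^A=0$ fixes the gauge completely, and the perturbed matter equations follow from the perturbed metric equations. The perturbations therefore obey a square system $H_{\rm tot}h=0$. The $10\times10$ self-adjoint operator $H_{\rm tot}$ is the second variation of (\ref{action}) plus a matter term without derivatives.

In a degenerate theory the highest derivatives alone do not determine the number of modes. The appropriate tool is the determinant of Sato and Kashiwara \cite{SK,DT}. To a square matrix $A$ of analytic differential or pseudo-differential operators it assigns a function $\det A$ of $(x,k)$, homogeneous in $k$, such that
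\begin{itemize}
\item $\det(AA')=\det A\,\det A'$ and $\det(A\oplus A')=\det A\,\det A'$;
\item if the orders satisfy $\ord A_{ij}\le m_i+n_j$, and the symbols ($\pa_\mu\to ik_\mu$) of order $m_i+n_j$ have an ordinary determinant that is not identically zero, then $\det A$ equals this determinant.
\end{itemize}
For a differential system $\det A=0$ is the characteristic equation. Its degree counts the branches of the dispersion relation, two for each degree of freedom. By multiplicativity the degree is unchanged by invertible differential redefinitions of the fields and of the equations, so that hidden constraints are taken into account. (For a related covariant counting see \cite{LP}.) Subtracting the four matter fields, we define the number of gravitational degrees of freedom, whenever $\det H_{\rm tot}\not\equiv0$, as
\begin{equation}
 N=\frac12\deg\det H_{\rm tot}-4\,. \label{defN}
\end{equation}

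Let us reduce this to a $6\times6$ problem. We work near a generic point $(x,k)$ with timelike $k$, where any scalar operator with non-zero principal symbol can be inverted. Put $Z_{\mu\nu}=g_{\mu\nu}(-3\Box-R)^{-1}$, so that $DZ=1$. Choose five columns $U_0$ of order zero whose symbols, rational in $k$, form a basis of transverse-traceless (TT) tensors. Since $DU_0$ has order at most one, $U=U_0-ZDU_0$ has the same symbol as $U_0$, and $DU=0$. We then write
\begin{equation}
 h=J\xi+Uu+Z\psi\,,\qquad (J\xi)_{\mu\nu}=2\nabla_{(\mu}\xi_{\nu)}\,,\qquad M=(U,Z)\,. \label{decomp}
\end{equation}
For $\xi=0$ the variable $\psi$ is exactly $\delta R$. The columns of $J$, $U$, $Z$ have orders $1$, $0$, $-2$ and independent symbols, so that $\deg\det(J,M)=2$.

The perturbation $h=J\xi$, $\delta Y=0$ is gauge equivalent to $h=0$, $\delta Y=-\xi$. Hence $H_{\rm tot}J$ has order at most one, and $J^\dagger H_{\rm tot}J$ has the symbol $-k^2\gamma$, whose determinant has degree $8$. Eliminating this block from $(J,M)^\dagger H_{\rm tot}(J,M)$, we obtain $\deg\det H_{\rm tot}+4=8+\deg\det\wt B$, that is
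\begin{equation}
 N=\frac12\deg\det\wt B-2\,,\qquad \wt B=B+B_0+M^\dagger OM\,,\qquad \ord O\le0\,. \label{Nred}
\end{equation}
Here $B=M^\dagger HM$, where $H$ is the second variation of $\int\sqrt{-g}f$. The operator $B_0$ is defined in the same way for the terms proportional to $a$ and $b$. As a check, the orders of the $uu$ and $\psi\psi$ blocks are $(2,-2)$ in general relativity, $(2,0)$ in $f(R)$ gravity and $(4,0)$ in generic quadratic gravity. These give the known values $N=2$, $3$ and $8$.

If an action is obtained from a scalar-tensor action $F[g,\phi]$ by setting $\phi=R$, its second variation is
\begin{equation}
 \delta^2F\big|_{\delta\phi=Dh}+\int\dd^4x\sqrt{-g}\,\lambda\,\delta^2R\,,\qquad
 \lambda=\frac1{\sqrt{-g}}\frac{\delta F}{\delta\phi}\,. \label{chain}
\end{equation}
The function $\lambda$ is the Lagrange multiplier of \cite{NYM}. The last term is a second-order operator in $h$, with the familiar symbol $-\frac12\lambda k^2e_{\mu\nu}e'^{\mu\nu}$ on TT tensors. In particular the second-order symbol of $B_0$ is
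\begin{equation}
 \sigma_2(B_0)=-k^2\,{\rm diag}\Bigl(\tfrac12(a+b\,\Box R)\,{\mathbb G}\,,\ b\Bigr)\,, \label{B0}
\end{equation}
where ${\mathbb G}$ is the Gram matrix of the TT basis. For timelike $k$, TT tensors are purely spatial and ${\mathbb G}$ is positive definite. Thus (\ref{B0}) is positive definite when $b>0$ and $a$ is large.

This positivity prevents higher derivatives in $B$ from being removed by a degeneracy. To see it, suppose that on some metric the largest order $m$ of the entries of $B$ exceeds two. If a diagonal entry has order $m$, we take it as a pivot. In this case $m$ is even, since the entry is real and self-adjoint. Otherwise we take as a pivot a $2\times2$ principal block whose off-diagonal entries have order $m$. In either case the pivot has an invertible symbol of order $m$, so the rest of its rows and columns can be cleared by a unitriangular transformation of order zero. Repeating this standard splitting of a Hermitian form, we find
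\begin{equation}
 C^\dagger BC=B_1\oplus\dots\oplus B_r\oplus B_*\,,\qquad r\ge1\,.
\end{equation}
Here $C$ has order zero and an invertible symbol, and is independent of $a$ and $b$. Each $B_j$ has size $d_j$ and an invertible symbol of order $m_j>2$, with $d_j(m_j-2)\ge2$. The remaining block has $\ord B_*\le2$.

We now evaluate $\det(C^\dagger\wt BC)$, assigning the order $m_j$ to the rows of $B_j$ and the order two to the remaining rows. Since $\ord(\wt B-B)\le2$, the matrix of symbols is block triangular. Its determinant is $\prod_j\det\sigma_{m_j}(B_j)$ times
\begin{equation}
 p(a,b)=\det\bigl[\sigma_2(B_*)+c_*^\dagger\,\sigma_2(B_0)\,c_*\bigr]\,,
\end{equation}
where $c_*$ consists of the columns of the symbol of $C$ that belong to $B_*$. (If this block is empty, $p=1$.) At a fixed $(x,k)$, $p$ is a polynomial in $a$ and $b$. Its top homogeneous part is $\det[c_*^\dagger\sigma_2(B_0)c_*]$, which is not zero because a positive definite form stays positive definite on a subspace. Wherever $p(a,b)\neq0$ we therefore have
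\begin{equation}
 \deg\det\wt B=12+\sum_jd_j(m_j-2)\ge14\,,\qquad N\ge5\,. \label{extra}
\end{equation}
The only way to avoid this conclusion is that
\begin{equation}
 \ord B\le2\quad\text{on every metric.} \label{cond}
\end{equation}
Conversely, if (\ref{cond}) holds, elimination with pivots of maximal order gives $N\le4$, and the above argument with $r=0$ gives $N=4$ for generic $(a,b)$. By (\ref{chain}) the Lagrangian $\fH(g,R)$ satisfies (\ref{cond}), since (\ref{Horn}) has second-order equations.

We note that the extra modes do not require ghostly matter. The terms of degree higher than two in the full symbol of $B$ are analytic in the derivatives of the metric. If they do not vanish identically on a connected domain of $f$, they are non-zero on an open dense subset of it. Provided the domain contains metrics with $R_{\mu\nu}l^\mu l^\nu>0$ for all null $l$, we may thus use such a metric. Then $R_{\mu\nu}+w_0g_{\mu\nu}$ is positive definite for some $w_0$ (Finsler's lemma), and $\gamma$ in (\ref{recon}) can be chosen positive definite for large $a$.

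\section{General gravitational scalar-tensor theory}
\label{sec:general}

Let us now solve the condition (\ref{cond}). We first bring $E^{\mu\nu}$ to a scalar-tensor form. This form is known only for $\phi=R$, where Horndeski's theorem is not applicable, and the second task is to extend it to independent $g_{\mu\nu}$ and $\phi$.

We write $\phi=R$, and say that a quantity has \emph{weight} $p$ if it is a function of the derivatives of $g_{\mu\nu}$ and of $\phi$ of order at most $p$. These variables are restricted only by the relations $\pa^j(R-\phi)=0$ with $j\le p-2$, since the higher relations can always be solved for higher derivatives of the metric. Define
\begin{equation}
 \theta^{\mu\nu}(k)=k^\mu k^\nu-k^2g^{\mu\nu}\,,\qquad q(k,e)=\theta^{\mu\nu}(k)\,e_{\mu\nu}\,.
\end{equation}
For $p\ge2$ and $v=(k,e,s)$, let $\pa_{p,v}$ be the derivative of quantities of weight $p$ in the direction
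\begin{equation}
 \delta(\pa_{\rho_1}\!\cdots\pa_{\rho_p}g_{\mu\nu})=k_{\rho_1}\!\cdots k_{\rho_p}e_{\mu\nu}\,,\qquad
 \delta(\pa_{\rho_1}\!\cdots\pa_{\rho_p}\phi)=k_{\rho_1}\!\cdots k_{\rho_p}s\,.
\end{equation}
It preserves the relations if $q(k,e)=0$, in which case we call $v$ admissible. For a tensor $A$ of weight $p$,
\begin{equation}
 \pa_{p+1,v}\nabla_\mu A=k_\mu\,\pa_{p,v}A\,. \label{shift}
\end{equation}
Moreover $\pa_{p,v}A=0$ for $e_{\mu\nu}=k_{(\mu}\xi_{\nu)}$, $s=0$, which is a change of coordinates. We denote $\pa_{2,v}{\rm Riem}$ by $\rho(k,e)$. Its scalar curvature is $q(k,e)$, and for $e=y\otimes y$ it equals $-\frac12(k\wedge y)\otimes(k\wedge y)$.

Three algebraic facts will be used.

(i) \emph{The admissible directions, with $k$ in any open set, span all the allowed variations of the $p$th derivatives.} Indeed a linear form on these derivatives is an expression $\ell^{\mu\nu}(k)e_{\mu\nu}+\ell_0(k)s$ with polynomial coefficients. If it vanishes for admissible $v$, then $\ell_0=0$ and $\ell^{\mu\nu}=c(k)\theta^{\mu\nu}$. The factor $c$ is a polynomial because the components of $\theta$ have no common divisor. Hence the form is a combination of the linearized relations.

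(ii) \emph{If $\pa_{p,v}A^{\mu\nu}=\theta^{\mu\nu}(k)\ell(v)$ for admissible $v$ with $k$ in an open set, then}
\begin{equation}
 \ell(v)=\ell^{\rho\sigma}(k)\,e_{\rho\sigma}+\ell_0(k)\,s\,,\qquad \ell^{\rho\sigma}(k)\,k_\sigma=0\,, \label{ell}
\end{equation}
\emph{with polynomials of degree $p-2$, and $\ell(v)$ has weight $p-1$.} For $\ell_0$ the polynomiality follows as in (i). Let $a^{\mu\nu}(k,e)$ be the part of $\pa_{p,v}A^{\mu\nu}$ linear in $e$. In an orthonormal frame $k^0k^1a^{23}-k^2k^3a^{01}$ vanishes for $q=0$, so that it equals $c(k)q$ with a polynomial $c$. This $c$ vanishes on the four coordinate planes $k^0k^1=k^2k^3=0$, and hence $c=c_1k^0k^1-c_2k^2k^3$ with polynomials $c_1,c_2$. It follows that
\begin{equation}
 k^0k^1(a^{23}-c_1q)=k^2k^3(a^{01}-c_2q)\,,
\end{equation}
and $(a^{01}-c_2q)/(k^0k^1)$ is the required polynomial. It is transverse by coordinate invariance. Finally, the symmetry of second derivatives gives $\theta(k)\,\pa_{p,v'}\ell(v)=\theta(k')\,\pa_{p,v}\ell(v')$. Both sides vanish, because $\theta(k)$ and $\theta(k')$ are independent for generic $k,k'$.

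(iii) \emph{Let a polynomial $t(x_1,\dots,x_m)$ be quadratic in each vector. If $x_i\cdot\pa t/\pa x_j=0$ for a set of pairs $i\neq j$ that connects all the labels, then $t$ is a quadratic form in $x_1\wedge\dots\wedge x_m$.} For each such pair $t$ is a highest vector of spin zero for the $SL(2)$ that mixes $x_i$ and $x_j$, and so it is invariant. These groups generate $SL(m)$, whose invariants are polynomials in the $m\times m$ minors \cite{Weyl}. This is a version of the index-symmetry argument of Lovelock and Horndeski \cite{Lovelock,Horndeski}.

Now suppose that (\ref{cond}) holds and that $E$ has weight $p\ge3$. The identity $\nabla_\mu E^{\mu\nu}=0$ and (\ref{shift}) show that $\pa_{p,v}E$ is transverse to $k$. On $h=Uu+Z\psi$ we have $\delta\phi=\psi$. Thus $\delta E$ is an operator of order at most $p$ in $(u,\psi)$, with the symbol $i^p\pa_{p,v}E$, where $e$ is TT and $s=\psi$. Up to changes of coordinates this covers all admissible $v$. Also $\delta E$ differs from $Hh$ only by terms without derivatives. The $u$ rows of (\ref{cond}) therefore state that $\pa_{p,v}E$ is orthogonal to all TT tensors. Together with transversality this gives
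\begin{equation}
 \pa_{p,v}E^{\mu\nu}=\theta^{\mu\nu}(k)\,\ell(v)\,. \label{top}
\end{equation}
The $\psi$ row of $B$ has a symbol of order $p-2$ proportional to the trace of (\ref{top}). For $p>4$ it must vanish, so that $\ell=0$, and by (i) the weight drops. We conclude that $E$ has weight four.

Let $z^A$ collect $\phi_{\mu\nu}$ and $\bar R_{\mu\nu\rho\sigma}$, the Riemann tensor with its scalar part removed. For $p=4$, (ii) and (iii) show that $\ell(v)=\ell_A\,\pa_{2,v}z^A$. The coefficients $\ell_A$ have weight three, and they are unique and hence covariant. We can then write
\begin{equation}
 E^{\mu\nu}=\ell_A\,\Theta^{\mu\nu}z^A+\wt E^{\mu\nu}\,,\qquad
 \Theta^{\mu\nu}=\nabla^{(\mu}\nabla^{\nu)}-g^{\mu\nu}\Box\,,
\end{equation}
with $\wt E$ of weight three. Since $\nabla_\mu\Theta^{\mu\nu}z^A$ reduces to commutators, it also has weight three. The Bianchi identity thus requires that
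\begin{equation}
 (\nabla_\mu\ell_A)\,\Theta^{\mu\nu}z^A+\nabla_\mu\wt E^{\mu\nu}\quad\text{have weight three.} \label{Bianchi}
\end{equation}
Applying $\pa_{4,v}\pa_{4,v'}$ we get
\begin{equation}
 k'_\mu\theta^{\mu\nu}(k)\,\pa_{3,v'}\ell(v)+k_\mu\theta^{\mu\nu}(k')\,\pa_{3,v}\ell(v')=0\,. \label{two}
\end{equation}
The vectors $k'_\mu\theta^{\mu\nu}(k)$ and $k_\mu\theta^{\mu\nu}(k')$ are independent whenever $(k\cdot k')^2\neq k^2k'^2$. Hence $\ell_A$ has weight two. Next we apply $\pa_{4,v}$ to (\ref{Bianchi}), act with $\pa_{3,v'}$ on the result, and contract with $k'_\nu$:
\begin{equation}
 \bigl[(k\cdot k')^2-k^2k'^2\bigr]\,\pa_{2,v'}\ell(v)=-k_\mu k'_\nu\,\pa_{3,v}\pa_{3,v'}\wt E^{\mu\nu}\,.
\end{equation}
The right-hand side is symmetric in $v$ and $v'$. Therefore $\ell_A\dd z^A$ is closed, and $\ell_A=\pa\Lambda_1/\pa z^A$ for a function $\Lambda_1$ of weight two.

This function can be taken to be a scalar. In a frame where $\nabla\phi$ lies along a fixed axis, each Lorentz generator preserving $\nabla\phi$ shifts $\Lambda_1$ by a $z$-independent amount. The shifts vanish for commutators, and commutators span the relevant algebra, which is $so(3)$ or $so(1,2)$.

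The tensor $E_1=E-D^\dagger\Lambda_1$ has weight three. Because of the identity
\begin{equation}
 \nabla_\mu(D^\dagger\Lambda)^{\mu\nu}=-\frac12\Lambda\nabla^\nu R\,,
\end{equation}
its divergence has weight two, and $\pa_{3,v}E_1$ is transverse. Furthermore $\delta(D^\dagger\Lambda_1)$ equals $D^\dagger\delta\Lambda_1$ plus a second-order operator acting on $h$, while $U^\dagger D^\dagger=0$. Hence $U^\dagger\delta E_1$ still has order at most two in $(u,\psi)$, and (\ref{top}) holds for $E_1$ with $p=3$.

In (\ref{ell}) we now have $\ell^{\rho\sigma}=\ell^{\rho\sigma\alpha}k_\alpha$. The coefficient is symmetric in $\rho\sigma$ and antisymmetric in $\sigma\alpha$, so it vanishes. Thus $E_1^{\mu\nu}=\ell^\rho\,\Theta^{\mu\nu}\nabla_\rho\phi$ up to terms of weight two, with $\ell^\rho$ of weight two. Applying $\pa_{3,v}\pa_{3,v'}$ to its divergence reproduces (\ref{two}) with $\pa_2$ in place of $\pa_3$. The vector $\ell^\rho$ therefore has weight one, and by covariance it can be written as $2\,\pa_X\Lambda_2(\phi,X)\nabla^\rho\phi$. With $\Lambda=\Lambda_1+\Lambda_2$ we arrive at
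\begin{equation}
 E^{\mu\nu}=T^{\mu\nu}+(D^\dagger\Lambda)^{\mu\nu}\,,\qquad
 \nabla_\mu T^{\mu\nu}=\frac12\Lambda\nabla^\nu\phi\,, \label{ST}
\end{equation}
where $T$ and $\Lambda$ depend only on $g_{\mu\nu}$, $\phi$, $\nabla_\mu\phi$, $\phi_{\mu\nu}$ and $\bar R_{\mu\nu\rho\sigma}$.

Next let us extend $T$ away from $\phi=R$. By (\ref{ST}), $k_\mu\pa_{2,v}T^{\mu\nu}=0$ for admissible $v$. Regard $\tau=\pa T/\pa\bar R$ as a linear map on all curvature tensors which ignores their scalar part. Then $k_\mu\tau^{\mu\nu}[\rho(k,e)]$ is cubic in $k$ and vanishes for $q=0$, so that
\begin{equation}
 k_\mu\tau^{\mu\nu}[\rho(k,e)]=q(k,e)\,m^{\nu\sigma}k_\sigma
\end{equation}
for some tensor $m$ and all $e$. Put $e=y\otimes y$ and contract with $y_\nu$. Both the left-hand side and $q$ are then symmetric under $k\leftrightarrow y$, and hence $m$ is symmetric. Subtracting from $\tau$ the product of $m$ with the scalar curvature, we get a symmetric tensor $\wh\tau$ which agrees with $\tau$ on $\bar R$ and is transverse for all $e$. By (iii), $x_\mu x_\nu\wh\tau^{\mu\nu}[\rho(k,y\otimes y)]$ is a quadratic form in $x\wedge k\wedge y$. In terms of the double dual $P^{\mu\rho\nu\sigma}$ of the Riemann tensor, this means that under variations of $\bar R$
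\begin{equation}
 \delta T^{\mu\nu}=c_{\rho\sigma}\,\delta P^{\mu\rho\nu\sigma} \label{dT}
\end{equation}
with a symmetric tensor $c$. Here $\delta P$ ranges over all curvature tensors without scalar part.

The tensor $c$ is independent of $\bar R$. To show this, consider the integrability condition of (\ref{dT}),
\begin{equation}
 \delta'c_{\rho\sigma}\,\delta P^{\mu\rho\nu\sigma}=\delta c_{\rho\sigma}\,\delta'P^{\mu\rho\nu\sigma}\,. \label{integ}
\end{equation}
Choose $\delta P=\omega\otimes\omega$ with $\omega$ a simple null bivector. Contract with $x_\mu x_\nu$, where $x$ is non-null and $x_\mu\omega^{\mu\nu}=0$. The left-hand side vanishes. On the right-hand side $x_\mu x_\nu\delta'P^{\mu\rho\nu\sigma}$ can be any symmetric tensor transverse to $x$. Indeed this is so for combinations of $(x\wedge y)\otimes(x\wedge y)$, and their scalar part can be cancelled by a multiple of $\omega'\otimes\omega'$, with $\omega'$ simple, non-null and orthogonal to $x$. Thus the quadratic form $\delta c$ vanishes on the hyperplane orthogonal to $x$. There are infinitely many such hyperplanes, and so $\delta c=0$. The tensors $\omega\otimes\omega$ have non-zero Weyl and traceless Ricci parts, which lie in inequivalent irreducible representations of the Lorentz group. They therefore span all variations of $\bar R$, as required.

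We may now integrate (\ref{dT}). The tensor $T$ is the restriction to $R=\phi$ of
\begin{equation}
 \wh T^{\mu\nu}=c_{\rho\sigma}P^{\mu\rho\nu\sigma}+T_0^{\mu\nu}\,,
\end{equation}
where $c$ and $T_0$ depend only on $g_{\mu\nu}$, $\phi$, $\nabla_\mu\phi$ and $\phi_{\mu\nu}$. We use this formula to define $\wh T$ for independent $g_{\mu\nu}$ and $\phi$.

The equation $k_\mu\pa_{2,v}\wh T^{\mu\nu}=0$ holds everywhere and for all $v$. For the part proportional to $e$, this is the Bianchi identity of $P$. The part proportional to $s$ vanishes on $R=\phi$, and it involves the curvature only through $k_\mu P^{\mu\rho\nu\sigma}$. For non-null $k$, adding to $P$ a multiple of $\omega'\otimes\omega'$ with $\omega'$ orthogonal to $k$ leaves this contraction unchanged and gives $R$ any desired value. Hence this part vanishes identically.

Thus $\wh T$ is a second-order tensor with a second-order divergence. Such tensors were determined in the first step of Horndeski's proof \cite{Horndeski} (see also Sec.~2.2 of \cite{OTKY}). They are the sums of the ten terms
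\begin{equation}
 \wh T^\mu{}_\nu=\sum_{\substack{r=0,1\\ r+i+2j\le3}}t_{rij}(\phi,X)\;
 \delta^{\mu\cdots}_{\nu\cdots}\,(\nabla\phi\,\nabla\phi)^r(\nabla\nabla\phi)^i({\rm Riem})^j\,, \label{ten}
\end{equation}
where each factor is contracted with equally many upper and lower indices of the generalized Kronecker delta. The rest of Horndeski's proof, together with the change of variables in \cite{KYY}, establishes the following (see also Sec.~2.1 of \cite{Kobayashi}): if the divergence of (\ref{ten}) is parallel to $\nabla\phi$ for all $g_{\mu\nu}$ and $\phi$, then $\wh T$ is the metric Euler--Lagrange tensor of a Lagrangian (\ref{Horn}).

It remains to verify this hypothesis, which (\ref{ST}) provides only on $R=\phi$. Each term of (\ref{ten}) is annihilated by $\pa_{2,v}^2$ for every $v$, since two factors of $k$ cannot be antisymmetrized. The same is true of the divergence,
\begin{equation}
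 \sqrt{-g}\,\nabla_\mu\wh T^\mu{}_\nu=\pa_\mu\bigl(\sqrt{-g}\,\wh T^\mu{}_\nu\bigr)
 -\frac12\sqrt{-g}\,\wh T^{\mu\rho}\pa_\nu g_{\mu\rho}\,. \label{div}
\end{equation}
Indeed the first term is a second-order total derivative. Its Euler--Lagrange expressions vanish identically, and the vanishing of their fourth-order terms implies that $\pa_{2,v}^2$ annihilates it.

The component of the divergence orthogonal to $\nabla\phi$ is a polynomial in the second derivatives and vanishes on $R=\phi$. It therefore equals $(R-\phi)W^\nu$ with a polynomial $W^\nu$. Along any $v$ with $q\neq0$ this product is at most linear, while $R-\phi$ is linear and not constant. Hence $W^\nu$ is constant along these directions, which span all variations of the second derivatives. So $W^\nu$ is a covariant vector built from $g_{\mu\nu}$, $\phi$ and $\nabla\phi$ alone. Being orthogonal to $\nabla\phi$, it vanishes.

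We conclude that $\wh T$ derives from some $\fH(g,\phi)$. If $E_\phi$ is the scalar Euler--Lagrange expression of this Lagrangian, general covariance gives $\nabla_\mu\wh T^{\mu\nu}=\frac12E_\phi\nabla^\nu\phi$. Comparison with (\ref{ST}) shows that $\Lambda=E_\phi$ on $\phi=R$, and therefore
\begin{equation}
 E^{\mu\nu}=\bigl[\wh T^{\mu\nu}+(D^\dagger E_\phi)^{\mu\nu}\bigr]_{\phi=R}\,.
\end{equation}
By the chain rule this is the Euler--Lagrange tensor of $\fH(g,R)$. Together with (\ref{extra}), this proves the statement made in the Introduction.

The exceptional curve in that statement cannot be dropped. A function of $R$ and of the Gauss--Bonnet invariant is equivalent to a theory of two scalars with second-order equations \cite{DeFelice}, and has at most $2+2$ degrees of freedom on the line $b=0$. If it is non-linear in the Gauss--Bonnet invariant, however, the $uu$ block of $B$ has order four on a generic metric. An extra mode then appears once $R$ is given a generic kinetic term.

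\section{Further consequences}
\label{sec:further}

So far the couplings $a$ and $b$ have been generic. Let us now show that tuning does not help for Lagrangians of the form
\begin{equation}
 f(R,\nabla_\mu R,\nabla_\mu\nabla_\nu R)+\fH(g,R)\,, \label{class}
\end{equation}
where $f$ need not be a polynomial and $a,b$ have been absorbed into $\fH$. This class contains the ansatz of \cite{NYM}, as well as every quadratic or cubic DHOST Lagrangian with $\phi=R$.

Let $f''$ be the Hessian of $f$ with respect to $\phi_{\mu\nu}$. For timelike $k$ and TT $e$ define
\begin{equation}
 \alpha=f''[k\otimes k,k\otimes k]\,,\qquad \beta(e)=f''[k\otimes k,\Phi(e)]\,,\qquad
 \Phi_{\mu\nu}(e)=\frac12(k\cdot\nabla\phi)\,e_{\mu\nu}-k_{(\mu}e_{\nu)\rho}\nabla^\rho\phi\,.
\end{equation}
The leading part of $\delta\phi_{\mu\nu}$ is $-k_\mu k_\nu\psi+i\Phi_{\mu\nu}(e)$. By (\ref{chain}), the $uu$, $u\psi$ and $\psi\psi$ blocks of $\wt B$ have orders at most $2$, $3$ and $4$. In an orthonormal TT basis the determinant of the corresponding symbols is
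\begin{equation}
 \Delta=\det\begin{pmatrix}\Gamma+\mu&i\beta\\-i\beta^{\rm T}&\alpha\end{pmatrix}
 =\alpha\mu^5+\bigl(\alpha\,{\rm tr}\,\Gamma-|\beta|^2\bigr)\mu^4+\cdots\,,\qquad
 \mu=-\frac12\lambda k^2\,, \label{Delta}
\end{equation}
where $\alpha$, $\beta$ and the $5\times5$ matrix $\Gamma$ have weight two. Unless $\alpha=\beta=0$, this is a non-zero polynomial in $\lambda$.

Moreover $\lambda$ can be varied while all quantities of weight two stay fixed. Its highest derivatives come from $\nabla_\mu\nabla_\nu(\pa f/\pa\phi_{\mu\nu})$, so that $\pa_{4,v}\lambda=\alpha s$. If $\alpha\equiv0$, then $\lambda$ has weight three and $\pa_{3,v}\lambda=\beta(e)$ for $s=0$. Therefore, unless $\alpha$ and $\beta$ vanish identically, $\Delta\neq0$ on an open set of metrics. There $\deg\det\wt B=14$ and $N=5$.

Suppose then that $\alpha\equiv\beta\equiv0$. Differentiating $\alpha$ with respect to $k$ gives $f''[k\otimes k,k\otimes\xi+\xi\otimes k]=0$. For $k\cdot\nabla\phi\neq0$ the condition $\beta=0$ then gives $f''[k\otimes k,e]=0$ for all TT $e$. Hence $f''[k\otimes k,\,\cdot\,]$ is proportional to $\theta(k)$. The factor is a polynomial of degree zero in $k$, and so
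\begin{equation}
 f''[\Phi,\Phi']=2{\cal A}\,\bigl({\rm tr}\,\Phi\ {\rm tr}\,\Phi'-\Phi_{\mu\nu}\Phi'^{\mu\nu}\bigr)\,.
\end{equation}
The bilinear form in parentheses has rank greater than one, so the symmetry of the third derivatives of $f$ forces ${\cal A}$ to be independent of $\phi_{\mu\nu}$. Integrating twice and using covariance, we obtain
\begin{equation}
 f={\cal K}+{\cal G}\,\Box R+2{\cal H}_X\nabla^\mu R\,\nabla^\nu R\,\nabla_\mu\nabla_\nu R
 +{\cal A}\bigl[(\Box R)^2-\nabla_\mu\nabla_\nu R\,\nabla^\mu\nabla^\nu R\bigr]\,, \label{final}
\end{equation}
with functions of $R$ and $X=(\nabla R)^2$. The third term equals $-{\cal H}\Box R-X\pa_R{\cal H}$ up to a total derivative. The last one is the quartic term of (\ref{Horn}) with ${\cal A}=-2{\cal Q}_X$, since ${\cal Q}R$ can be absorbed into ${\cal K}$. Thus \emph{the theory (\ref{class}) has at most $2+2$ degrees of freedom on all backgrounds if and only if $f$ is of the form (\ref{final})}. For $f(R,(\nabla R)^2,\Box R)$ this reduces to the linearity in $\Box R$ found in \cite{NYM}.

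Matter plays no role in this degeneracy condition. For $\fH=0$, consider the equivalent vacuum Lagrangian $f(\phi,\nabla\phi,\nabla\nabla\phi)+\lambda(R-\phi)$, decomposed along a unit normal $n^\mu$ as in \cite{LN}. The velocity of $\lambda$ multiplies only the trace of the extrinsic curvature. The determinant of the kinetic matrix is therefore proportional to its minor in the traceless extrinsic curvature and the acceleration of $\phi$, which is (\ref{Delta}) at $k=n$ up to normalization.

This also explains why DHOST theories give nothing new. Their degeneracy relies on a relation between the higher derivative terms and the coefficient of $R$. Once $\phi$ is identified with $R$, this coefficient contains the independent field $\lambda$, and the relation is lost. For example the beyond-Horndeski term \cite{GLPV}
\begin{equation}
 {\cal F}(R,X)\,\epsilon^{\mu\nu\rho\sigma}\epsilon^{\alpha\beta\gamma}{}_\sigma\,
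 \nabla_\mu R\,\nabla_\alpha R\,\nabla_\nu\nabla_\beta R\,\nabla_\rho\nabla_\gamma R
\end{equation}
is not of the form (\ref{final}). It leads to $N=5$ for any ${\cal F}\neq0$, whatever $\fH(g,R)$ accompanies it.

Finally let us consider $2+1$ degrees of freedom. We return to a general $f$, and replace the last two terms of (\ref{action}) by $aR+\frac b2R^2$. The substitution $\psi=\pa_0\psi'$ raises $\deg\det\wt B$ by two and keeps the last term of (\ref{Nred}) of order zero. It turns the second-order symbol of $B_0$ into ${\rm diag}\bigl(-\frac12(a+bR)k^2{\mathbb G},\,b\,k_0^2\bigr)$, which is again positive definite for $b>0$ and large $a$. The argument leading to (\ref{extra}) now gives $N\ge4$ for generic $(a,b)$, unless the $uu$, $u\psi$ and $\psi\psi$ blocks of $B$ have orders at most $2$, $1$ and $0$.

In the latter case (\ref{cond}) holds, so that $f$ is equivalent to some $\fH(g,R)$. In addition, the $\psi$ row gives $\pa_{2,v}E_\phi=0$ for admissible $v$, so on $R=\phi$ the expression $E_\phi$ is a function $W_0(\phi,X)$. By (\ref{div}), $E_\phi$ is annihilated by every $\pa_{2,v}^2$. The division argument used above then yields
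\begin{equation}
 E_\phi=W_0(\phi,X)+(R-\phi)\,W_1(\phi,X)\,.
\end{equation}
The linearization of $E_\phi$ in $\phi$ is self-adjoint and cannot have order one, which excludes any dependence on $X$. Hence $E_\phi=w_1'(\phi)R+w_0'(\phi)$ for some functions $w_0,w_1$, and the Lagrangian $\fH-w_1R-w_0$ has a trivial scalar equation. Its metric equation is then independent of $\phi$, of second order and divergence free. By Lovelock's theorem \cite{Lovelock} it is a linear combination of $G^{\mu\nu}$ and $g^{\mu\nu}$. Therefore \emph{if $f+aR+\frac b2R^2$ has at most $2+1$ degrees of freedom on all backgrounds for an open set of $(a,b)$, then $f$ has locally the field equations of a function of $R$}. The special status of $f(R)$ gravity was argued on the basis of Ostrogradsky's theorem in \cite{Woodard}. The present statement makes it precise at arbitrary derivative order, with degenerate theories included.

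\section{Summary and Discussion}

We have classified the metric theories in four dimensions that keep $2+2$ degrees of freedom for generic coefficients of $R$ and $(\nabla R)^2$. Among all analytic Lagrangians built from the Riemann tensor and finitely many of its derivatives, they are exactly the Horndeski Lagrangians with $\phi=R$. The examples of \cite{NYM} thus form the complete list, and the classification given there for $f(R,(\nabla R)^2,\Box R)$ is extended to all derivative orders and all curvature couplings. For Lagrangians of the form (\ref{class}), which include the quadratic and cubic DHOST ones, the result holds without any genericity assumption.

Our count concerns linear perturbations, and it includes all the branches of the covariant characteristic equation. A mode that is instantaneous in a preferred slicing, as in the theories of \cite{shadowy}, is therefore counted as an extra mode. Also, the correct number of modes does not by itself ensure stability. Ghost-free members of the family exist \cite{NYM}, but the signs of the kinetic and gradient terms impose further inequalities on the free functions.

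Two problems are left open. One is to classify the theories outside (\ref{class}) that have $2+2$ degrees of freedom only for tuned couplings, such as functions of the Gauss--Bonnet invariant. The other concerns matter, which we used to place an arbitrary metric on shell. We have not excluded Lagrangians outside (\ref{class}) whose extra modes are absent around all vacuum solutions. For generic couplings, however, such theories would acquire these modes once suitable matter is coupled minimally to the metric.

\end{document}
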